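\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=16cm,totalheight=23.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cT}{{\mathcal T}}
\newcommand{\cML}{{\mathcal{ML}}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ol}{\overline}
\newcommand{\vol}{\,\theta\wedge\bar\theta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A two-point theorem for complex landslides and earthquakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

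\begin{abstract}
Complex landslides are holomorphic disks in the Teichm\"uller space $\cT$ of a
closed surface. We show that prescribed values in $\cT$ at two distinct points
of the closed disk are taken by at most one complex landslide, and that one
exists exactly when the Schwarz--Pick inequality holds strictly. The Earthquake
Theorem for landslides is the case where both points are on the unit circle.
The same statement holds for complex earthquakes. In the universal
Teichm\"uller space, the statement for landslides holds if and only if at least
one of the two points is on the circle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $S$ is a closed oriented surface of genus at least two. We write
$\cT$ for its Teichm\"uller space, $\cML$ for its space of measured laminations,
and $\pi:\cP\to\cT$ for the bundle of complex projective structures. The
Teichm\"uller distance is $d_\cT=\frac12\log K$. On the unit disk $\Delta$ and
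on the upper half-plane $\HH$, we call $d$ the Poincar\'e distance of curvature
$-4$. A boundary point is at distance $\infty$ from every other point. For
$0<\rho\leq\infty$ we set
$$ \cU_\rho=\{(X_1,X_2)\in\cT\times\cT~|~d_\cT(X_1,X_2)<\rho\}~. $$

\subsection{Earthquakes and complex earthquakes}

Let $E_\lambda:\cT\to\cT$ be the left earthquake along $\lambda\in\cML$, let
$Gr_\lambda:\cT\to\cP$ be the grafting map, and let
$gr_\lambda=\pi\circ Gr_\lambda$. For $z=t+is\in\ol\HH=\HH\cup\R$, the
{\it complex earthquake} is
$$ Eq_z(h,\lambda)=gr_{s\lambda}(E_{-t\lambda}(h))~. $$
The following properties are the model for what we do here.
\begin{enumerate}
\item $Eq_z(h,\lambda)$ is holomorphic in $z$ (McMullen \cite{mcmullen}).
\item For real $z\neq0$, the map $Eq_z(h,\bullet):\cML\to\cT$ is a
homeomorphism (Thurston's Earthquake Theorem, see \cite{kerckhoff}).
\item The same is true for imaginary $z\neq 0$ (Dumas and Wolf \cite{DW}).
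\end{enumerate}

\subsection{Landslides and complex landslides}

Bonsante, Mondello and Schlenker \cite{BMS1} introduced a smooth version of
these deformations. Call {\it Labourie operator} of a hyperbolic metric $h$ a
positive self-adjoint morphism $b:TS\to TS$ with $\det b=1$ and $d^\nabla b=0$.
By \cite{labourie,schoen}, each point of $\cT\times\cT$ is represented by a
{\it normalized pair} $(h,h^\star)$, where $h^\star=h(b\bullet,b\bullet)$ for
such an operator, and this pair is unique up to isotopy. Let $E$ be the identity
of $TS$, and let $i$ act on $TS$ as the complex structure of $h$. For
$\zeta\in\ol\Delta$ put
\begin{equation}\label{eq:def}
\omega_\zeta=\frac{1+\zeta}2\,E+\frac{1-\zeta}2\,b~,\qquad
g_\zeta=h(\omega_\zeta\bullet,\omega_\zeta\bullet)~.
\end{equation}
The {\it complex landslide} $C_\zeta(h,h^\star)\in\cT$ is the conformal class of
$g_\zeta$, see \cite[Section 5.5]{BMS1}. It is holomorphic in $\zeta$, with
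$C_1=h$ and $C_{-1}=h^\star$. For $|\zeta|=1$, the map $(C_\zeta,C_{-\zeta})$ is
the landslide $L_{\bar\zeta}$ of $\cT\times\cT$. For $0<\zeta<1$, $C_\zeta$ is
the smooth grafting map, and $C_0$ is the center of $(h,h^\star)$.

\subsection{A two-point extension of the Earthquake Theorem}

The Earthquake Theorem for landslides \cite[Theorem 1.14]{BMS1} says that
$(C_{\zeta_1},C_{\zeta_2})$ is a bijection of $\cT\times\cT$ when
$\zeta_1,\zeta_2$ are distinct points of the unit circle. Our first result
covers all pairs of parameters.

\begin{theorem}\label{tm:landslide}
Let $\zeta_1,\zeta_2\in\ol\Delta$ be distinct. Then $(C_{\zeta_1},C_{\zeta_2})$
is a diffeomorphism from $\cT\times\cT$ onto $\cU_{d(\zeta_1,\zeta_2)}$. In
particular, $C_\zeta(h,\bullet)$ is a diffeomorphism of $\cT$ for all $h\in\cT$
and all $\zeta\in\ol\Delta\setminus\{1\}$.
\end{theorem}

By Royden's theorem, holomorphic maps $\Delta\to\cT$ do not increase distances.
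So complex landslides solve, uniquely, every solvable two-point interpolation
problem in $\cT$ except the extremal ones, which are solved by Teichm\"uller
disks.

Besides pairs on the circle, the cases we know of in the literature have, up to
rotation, $\zeta_1=1$ and $\zeta_2$ real. The case $\zeta_2=0$ comes from the
theory of harmonic maps, see \cite{wolf} and \cite[Section 3]{BMS1}. The other
real values correspond to \cite[Question 9.1]{BMS1} on smooth grafting. There,
surjectivity was proved in \cite{BMS2}, and injectivity was recently obtained by
Schlenker \cite[Corollaries 1.7 and 1.8]{schlenker}, whose result also allows
metrics of variable curvature.

\subsection{The case of complex earthquakes}

Complex earthquakes are limits of complex landslides \cite[Section 6]{BMS1}.
Injectivity need not survive in a limit, but a separate argument shows that here
it does.

\begin{theorem}\label{tm:earthquake}
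Let $z_1,z_2\in\ol\HH$ be distinct. Then $(Eq_{z_1},Eq_{z_2})$ is a
homeomorphism from $\cT\times\cML$ onto $\cU_{d(z_1,z_2)}$. In particular,
$Eq_z(h,\bullet):\cML\to\cT$ is a homeomorphism for all $h\in\cT$ and all
$z\in\ol\HH\setminus\{0\}$.
\end{theorem}

This extends properties (2) and (3) above. From \cite{DW} we take the idea of
combining Bonahon's formula for the derivative of grafting with the theorem of
Scannell and Wolf. For two interior points we add a Nevanlinna--Pick argument in
the Siegel half-space.

\subsection{The universal Teichm\"uller space}\label{ssc:univ}

Let $\cT_U$ be the space of quasi-symmetric homeomorphisms of the circle, up to
post-composition by M\"obius maps. Let $\cB$ be the space of bounded Labourie
operators of the hyperbolic plane $\HH^2$. We will see that it is a Banach
manifold. For $b\in\cB$, let $\psi_\zeta$ be the boundary value of a
uniformization of $(\HH^2,g_\zeta)$, and put $C_\zeta(b)=[\psi_\zeta]\in\cT_U$.

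Bonsante and Schlenker \cite{maximal} proved that $C_{-1}:\cB\to\cT_U$ is
bijective. Every point of $\cT_U\times\cT_U$ can therefore be written as
$([\psi],[\psi_{-1}\circ\psi])$, where $(\psi,b)$ is unique up to isometries of
$\HH^2$. Sending it to $[\psi_\zeta\circ\psi]$ extends the complex landslide to
a map $C_\zeta:\cT_U\times\cT_U\to\cT_U$.

\begin{theorem}\label{tm:universal}
\begin{enumerate}
\item For all $\zeta\in\Delta$, the map $C_\zeta:\cB\to\cT_U$ is a real-analytic
diffeomorphism.
\item Let $\zeta_1,\zeta_2\in\ol\Delta$ be distinct. Then
$(C_{\zeta_1},C_{\zeta_2})$ is a bijection from $\cT_U\times\cT_U$ onto the set
of pairs at Teichm\"uller distance less than $d(\zeta_1,\zeta_2)$ if and only if
$|\zeta_1|=1$ or $|\zeta_2|=1$.
\end{enumerate}
\end{theorem}

For $\zeta=0$, point (1) is the Schoen conjecture on harmonic extensions.
Injectivity is then due to Li and Tam \cite{LT}, openness to Tam and Wan
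\cite{TW}, and surjectivity to Markovic \cite{markovic}. We use the result of Li
and Tam and Markovic's a priori estimate. The new step for $\zeta\neq0$ is a
weighted integral estimate, which takes the place of the maximum principle for
harmonic maps. When both parameters are on the circle, point (2) is a theorem of
Bonsante and Seppi \cite{BSe}.

\subsection{Content of the paper}

Section 2 describes complex landslides by bundle-valued forms. Theorems
\ref{tm:landslide}, \ref{tm:earthquake} and \ref{tm:universal} are proved in
Sections 3, 4 and 5. Each proof treats the differential first and then a
compactness property. Section 6 gives some consequences and the questions that
we leave open.

\section{Complex landslides and bundle-valued forms}

\subsection{Notations}

Fix $h$ and a Labourie operator $b$, on $S$ or on $\HH^2$. Let $\Lambda$ be the
tangent bundle, seen as a Hermitian line bundle with the Levi-Civita connection
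$\nabla$ of $h$. Its curvature is $F=i\,dA$, where $dA$ is the area form of $h$.
We write $d$ for $d^\nabla$, so that $d\nabla s=Fs$. Endomorphisms of the
tangent bundle are $\Lambda$-valued $1$-forms. Their complex conjugates take
values in $\bar\Lambda=\Lambda^{-1}$. We have
$$ \omega_\zeta=\alpha+\zeta\beta~,\qquad \alpha=\frac{E+b}2~,\qquad
\beta=\frac{E-b}2~,\qquad d\alpha=d\beta=0~. $$
(This is related to the loop of flat connections of a harmonic map, see
\cite{kobayashi}.)

At a given point, choose an oriented orthonormal basis $(e_1,e_2)$ in which
$b=\mathrm{diag}(\kappa^{-1},\kappa)$ with $\kappa\geq1$. Identify the fiber of
$\Lambda$ with $\C$ by $e_1=1$, and set
$$ \theta=\kappa^{-1/2}e^1+i\kappa^{1/2}e^2~,\qquad
p=\frac{\kappa^{1/2}+\kappa^{-1/2}}2~,\qquad
q=\frac{\kappa^{1/2}-\kappa^{-1/2}}2~. $$
Then
\begin{equation}\label{eq:frame}
\alpha=p\,\theta~,\qquad\beta=q\,\bar\theta~,\qquad p^2-q^2=1~,\qquad
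\theta\wedge\bar\theta=-2F~.
\end{equation}
This frame is only used for pointwise algebra and is never differentiated.

\subsection{The metrics $g_\zeta$}\label{ssc:metrics}

By (\ref{eq:frame}), $\omega_\zeta\wedge\bar\omega_\zeta=D\vol$, where
$D=1+(1-|\zeta|^2)q^2\geq1$. Since $d\omega_\zeta=0$, the Levi-Civita connection
of $g_\zeta$ is $\omega_\zeta^{-1}\nabla\omega_\zeta$, and $g_\zeta$ has
curvature $-1/D$.

The center $c=C_0$ is the class of $|\theta|^2=h(b\bullet,\bullet)$. For $c$,
the forms $\alpha$ and $\bar\beta$ are closed and of type $(1,0)$. So
$\Phi=\alpha\bar\beta=pq\,\theta^2$ is a holomorphic quadratic differential. The
Beltrami coefficient of $g_\zeta$ with respect to $c$ is $\zeta\mu$, where
\begin{equation}\label{eq:mu}
\mu=\frac qp\,\frac{\bar\Phi}{|\Phi|}~,\qquad
(1-|\mu|)\,|\Phi|=q(p-q)\,dA\leq\frac12\,dA~.
\end{equation}

If $|\zeta|=1$, then $g_\zeta=(p^2+q^2)|\theta|^2+2\re(\bar\zeta\Phi)$ is
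hyperbolic, and the identity from $c$ to $g_\zeta$ is harmonic. The pair
$(g_\zeta,g_{-\zeta})$ is then normalized, with operator
$\omega_\zeta^{-1}\omega_{-\zeta}$ \cite[Section 3]{BMS1}. With (\ref{eq:def})
this gives
\begin{equation}\label{eq:rotation}
C_{\zeta'}\circ(C_\zeta,C_{-\zeta})=C_{\zeta\zeta'}\qquad
(|\zeta|=1,~\zeta'\in\ol\Delta)~.
\end{equation}

\subsection{First-order variations}\label{ssc:variations}

For a $\Lambda$-valued $1$-form $\nu$, let $[\nu]_\zeta$ be the derivative at
$t=0$ of the class of $|\omega_\zeta+t\nu|^2$ in Teichm\"uller space. It is
represented by the Beltrami differential $\nu^{0,1}/\omega_\zeta$, with types
taken for $g_\zeta$. The isomorphism $\omega_\zeta$ carries the operator
$\bar\partial$ on vector fields to $\nabla^{0,1}$. Hence, on $S$,
\begin{equation}\label{eq:trivial}
[\nu]_\zeta=0\quad\Longleftrightarrow\quad\nu=\nabla s+u\,\omega_\zeta
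\ \text{ for a section $s$ of $\Lambda$ and a complex function $u$.}
\end{equation}

\begin{lemma}\label{lm:gauge}
For each tangent vector $w$ to $\cT\times\cT$ at $(h,h^\star)$, there are closed
$\Lambda$-valued $1$-forms $\dot\alpha,\dot\beta$ such that
$\dot\omega_\zeta=\dot\alpha+\zeta\dot\beta$ satisfies
$dC_\zeta(w)=[\dot\omega_\zeta]_\zeta$ for all $\zeta\in\ol\Delta$, and
\begin{equation}\label{eq:gauss}
\dot\omega_\zeta\wedge\bar\omega_\zeta+\omega_\zeta\wedge\ol{\dot\omega_\zeta}=0
\qquad\text{for }|\zeta|=1~.
\end{equation}
\end{lemma}

\begin{proof}
Represent $w$ by a smooth path of normalized pairs, and identify their tangent
bundles with $\Lambda$ by a path of unitary isomorphisms starting at the
identity. The variation $\dot\nabla$ of the connection is an imaginary $1$-form.
Pulling everything back by the flow of a vector field $\xi$, lifted to $\Lambda$
by parallel transport, adds $\iota_\xi F$ to $\dot\nabla$. As $F$ has no zero,
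we can arrange that $\dot\nabla=0$, and hence $\dot F=0$. Now differentiate
$d\alpha=d\beta=0$ and, for $|\zeta|=1$, the identity
$\omega_\zeta\wedge\bar\omega_\zeta=-2F$.
\end{proof}

\section{The two-point theorem for landslides}

In this section $\zeta_1,\zeta_2\in\ol\Delta$ are distinct,
$\rho=d(\zeta_1,\zeta_2)$ and $\Pi(\zeta)=(\zeta-\zeta_1)(\zeta-\zeta_2)$.

\subsection{Infinitesimal rigidity}

We derive one integral identity for each point of the unit circle, and average
them with the weight $|\Pi|^{-2}$. This way of using the zeros of a variation is
inspired by Lempert's theory of stationary disks \cite{lempert}.

\begin{prop}\label{pr:rigid}
If $dC_{\zeta_1}(w)=dC_{\zeta_2}(w)=0$, then $w=0$.
\end{prop}

\begin{proof}
Take $\dot\omega_\zeta$ as in Lemma \ref{lm:gauge}. By (\ref{eq:trivial}) and
interpolation, there are a section $s$ and a function $u=u_0+\zeta v$, both
affine in $\zeta$, such that $\dot\omega_\zeta-\nabla s-u\omega_\zeta$ vanishes
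at $\zeta_1$ and $\zeta_2$. This expression is a quadratic polynomial in $\zeta$
with leading coefficient $-v\beta$. Dropping the index $\zeta$, we have
\begin{equation}\label{eq:interp}
\dot\omega=\nabla s+u\,\omega-\Pi\,v\,\beta~.
\end{equation}

{\it Step 1: an identity on the circle.} Let $|\zeta|=1$ and $U=u+\bar u$. At a
point of $S$ write $du=y\theta+x\bar\theta$, where $x$ and $y=y_0+\zeta y_1$ are
affine in $\zeta$. Then $dU=Y\theta+\bar Y\bar\theta$ with $Y=y+\bar x$. On the
circle, $\zeta U$ and $\zeta Y$ are polynomials of degree at most $2$, in which
$\zeta^2$ has coefficient $v$ and $y_1$ respectively. So
$$ R=\zeta Y-y_1\Pi $$
is a polynomial of degree at most $1$.

Applying $d$ to (\ref{eq:interp}) gives
$Fs+du\wedge\omega-\Pi\,dv\wedge\beta=0$. By (\ref{eq:frame}), this means that
$$ s=2(\zeta qy-px-qy_1\Pi)=2qR-2(px+\zeta q\bar x)~. $$
Let $\eta=s\bar\omega-\bar s\omega$. Using $p^2-q^2=1$, we find
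$$ \eta=2q(R\bar\omega-\bar R\omega)-2(x\bar\theta-\bar x\theta)
=Z\theta-\bar Z\bar\theta-d(u-\bar u)~,\qquad
Z=Y+2q^2\bar\zeta R-2pq\bar R~. $$
Since $\beta\wedge\bar\omega=-\bar\zeta q^2\vol$, substituting
(\ref{eq:interp}) in (\ref{eq:gauss}) gives
$$ d\eta+\big(U+2q^2\re(\bar\zeta\Pi v)\big)\vol=0~. $$
Multiply by $U$ and integrate by parts. The exact term in $\eta$ drops out, and
$-dU\wedge(Z\theta-\bar Z\bar\theta)=2\re(\bar YZ)\vol$. Therefore
\begin{equation}\label{eq:circle}
\int_S\Big(U^2+2q^2U\re(\bar\zeta\Pi v)+2|Y|^2+4q^2\re(R\,\ol{\zeta Y})
-4pq\re(RY)\Big)dA=0~.
\end{equation}

{\it Step 2: zeros of $\Pi$ on the circle.} Suppose that $|\zeta_j|=1$. At
$\zeta=\zeta_j$ we have $\Pi=0$ and $R=\zeta Y$. As $2+4q^2-4pq=2(p-q)^2$, the
integrand in (\ref{eq:circle}) is at least $U^2+2(p-q)^2|Y|^2$. So $U$, $Y$ and
$R$ vanish at $\zeta_j$, everywhere on $S$.

{\it Step 3: averaging.} On the circle, $\zeta\bar R$ is also a polynomial of
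degree at most $1$. By Step 2, the functions $G=R/\Pi$, $\zeta\bar R/\Pi$ and
$\zeta U/\Pi$ extend holomorphically to $|\zeta|\geq1$, with values $0$, $0$ and
$v$ at infinity. These values are their means $\langle\bullet\rangle$ over the
circle. Since $\zeta Y/\Pi=y_1+G$, we obtain, at each point of $S$,
\begin{gather*}
\Big\langle\frac{U\bar\zeta\Pi v}{|\Pi|^2}\Big\rangle=|v|^2~,\qquad
\Big\langle\frac{|Y|^2}{|\Pi|^2}\Big\rangle=|y_1|^2+\langle|G|^2\rangle~,\qquad
\Big\langle\frac{R\,\ol{\zeta Y}}{|\Pi|^2}\Big\rangle=\langle|G|^2\rangle~,\\
\Big|\Big\langle\frac{RY}{|\Pi|^2}\Big\rangle\Big|
=\Big|\Big\langle\ol{(\zeta\bar R/\Pi)}\,(y_1+G)\Big\rangle\Big|
=\Big|\Big\langle\ol{(\zeta\bar R/\Pi)}\,G\Big\rangle\Big|
\leq\langle|G|^2\rangle~.
\end{gather*}
Dividing (\ref{eq:circle}) by $|\Pi|^2$ and averaging thus gives
$$ \int_S\Big(\big\langle|U/\Pi|^2\big\rangle+2q^2|v|^2+2|y_1|^2
+2(p-q)^2\langle|G|^2\rangle\Big)dA\leq0~. $$
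Hence $U=0$ on the whole circle, so $v=0$. By (\ref{eq:interp}) and
(\ref{eq:trivial}), $dC_\zeta(w)=0$ for all $\zeta$. But $(C_1,C_{-1})$ is the
identity of $\cT\times\cT$, so $w=0$.
\end{proof}

\subsection{Properness}

\begin{lemma}\label{lm:proper}
The map $(C_{\zeta_1},C_{\zeta_2})$ takes values in $\cU_\rho$. If
$|\zeta_2|<1$, it is proper as a map to $\cU_\rho$.
\end{lemma}

\begin{proof}
Let $k=\max|\mu|<1$. The dilatation of the identity from $g_{\zeta_1}$ to
$g_{\zeta_2}$ shows that
$d_\cT(C_{\zeta_1},C_{\zeta_2})\leq d(k\zeta_1,k\zeta_2)<\rho$.

Consider a sequence $(h_n,h_n^\star)$ whose images converge to
$(X_1,X_2)\in\cU_\rho$. Since $d_\cT(C_0,C_{\zeta_2})\leq d(0,\zeta_2)$, the
centers $c_n$ are bounded. After extracting a subsequence and applying
isotopies, they converge smoothly to some $c$.

We claim that $\|\Phi_n\|=\int_S|\Phi_n|$ is bounded. If $|\zeta_1|=1$, the
harmonic map from $c_n$ to $C_{\zeta_1}(h_n,h_n^\star)$ has energy
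$\int(p_n^2+q_n^2)dA_n\geq2\|\Phi_n\|$. This energy is bounded, because harmonic
maps minimize energy and both surfaces converge.

If $|\zeta_1|<1$, suppose that $\|\Phi_n\|\to\infty$ along a subsequence. We may
assume that $\Phi_n/\|\Phi_n\|$ converges to a holomorphic quadratic
differential $\Phi_\infty\neq0$ on $(S,c)$. By (\ref{eq:mu}), a further
subsequence of $\mu_n$ converges almost everywhere to
$\mu_\infty=\bar\Phi_\infty/|\Phi_\infty|$. Solutions of the Beltrami equation
are continuous under almost everywhere convergence with uniformly bounded
dilatation. So $X_j$ is the point with coefficient $\zeta_j\mu_\infty$.
Teichm\"uller's theorem then gives $d_\cT(X_1,X_2)=\rho$, a contradiction. This
proves the claim.

Both $h_n$ and $h_n^\star$ are at most $(p_n+q_n)^2|\theta_n|^2$. This metric is
in the class $c_n$, and its area is at most $A_S+4\|\Phi_n\|$, where $A_S$ is
the hyperbolic area of $S$. The squared length of a closed geodesic $\gamma$,
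for $h_n$ or for $h_n^\star$, is therefore at most
$(A_S+4\|\Phi_n\|)\Ext_\gamma(c_n)$, where $\Ext$ is extremal length. So
$(h_n,h_n^\star)$ is bounded in $\cT\times\cT$.
\end{proof}

\subsection{Proof of Theorem \ref{tm:landslide}}

By Proposition \ref{pr:rigid}, $(C_{\zeta_1},C_{\zeta_2})$ is a local
diffeomorphism. If $|\zeta_1|=|\zeta_2|=1$, it is bijective by
\cite[Theorem 1.14]{BMS1} and (\ref{eq:rotation}). Otherwise it is a covering of
$\cU_\rho$ by Lemma \ref{lm:proper}. But $\cU_\rho$ deformation retracts to the
diagonal along Teichm\"uller geodesics, so it is contractible, and the covering
is a diffeomorphism. The last statement is the case $\zeta_1=1$. \qed

\section{The two-point theorem for earthquakes}

Let $M=\cT\times\cML$, and let
$P_z(h,\lambda)=Gr_{s\lambda}(E_{-t\lambda}(h))$ for $z=t+is\in\ol\HH$. Then
$Eq_z=\pi\circ P_z$, and $P_z$ is holomorphic in $z$ \cite{mcmullen}.

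\subsection{Known results}

We will use the following facts.
\begin{itemize}
\item[(a)] The map $(h,\lambda)\mapsto d_h\ell_\lambda$, where $\ell_\lambda$ is
the length function, is a homeomorphism from $M$ to $T^*\cT$. Give $M$ the
resulting smooth structure. Then $Gr:M\to\cP$ is a $C^1$ diffeomorphism
\cite{KS}, and so is the map $\mathcal E:M\to\cT\times\cT$ given by
$\mathcal E(h,\lambda)=(E_\lambda(h),E_{-\lambda}(h))$ \cite{SS}.
\item[(b)] (Bonahon \cite{bonahon}, see also \cite[Sections 2 and 3]{DW}.) The
inverse image under $Gr$ of a $C^1$ path has a one-sided derivative
$(u,\dot\lambda)$ at its initial point $(h,\lambda)$. Here $u\in T_h\cT$, and
$\dot\lambda$ is a transverse cocycle on a maximal lamination. For $s>0$, the
derivative of $Gr_{s\lambda}(h)$ along this path is
$dGr_{s\lambda}(u)+is\,dGr_{s\lambda}(v)$, where $v\in T_h\cT$ is the
infinitesimal shear defined by $\dot\lambda$.
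\item[(c)] For each $\lambda$, the map $gr_\lambda$ is a diffeomorphism of $\cT$
\cite{SW}.
\item[(d)] Goldman's holomorphic symplectic form $\Omega$ on $\cP$ can be
normalized so that it restricts to the Weil--Petersson form $\omega_{WP}$ on the
Fuchsian locus. The fibers of $\pi$ are Lagrangian
\cite{goldman,kawai,loustau}. Earthquakes are Hamiltonian, so they preserve
$\omega_{WP}$.
\item[(e)] A holomorphic map $\HH\to\cT$ does not increase distances. If it
preserves the distance between two distinct points, it is an isometric embedding
\cite{EKK}.
\end{itemize}

\subsection{A holomorphic family of Lagrangian subspaces}

Fix $(h,\lambda)\in M$ and let $W=T_h\cT$. Let $I_z:W\otimes\C\to T\cP$ be the
complex-linear extension of the differential of $P_z(\bullet,\lambda)$ at $h$.

\begin{lemma}\label{lm:jacobi}
Each map $P_z$ is $C^1$ on $M$, and $I_z$ is holomorphic in $z\in\HH$ and
continuous on $\ol\HH$. For every non-zero $w\in T_{(h,\lambda)}M$ there are
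$u,v\in W$, not both zero, such that $dP_z(w)=I_z(u+zv)$ for all $z\in\ol\HH$.
\end{lemma}

\begin{proof}
Multiplying $\lambda$ by $s\geq0$ is fiberwise multiplication in $T^*\cT$. So by
(a), the map $e_t(h,\lambda)=E_{t\lambda}(h)$ is $C^1$ on $M$, and its
differential is jointly continuous on $\R\times M$. The same then holds for the
earthquake flow $\mathcal E^{-1}\circ(e_{t+1},e_{t-1})$ on $M$, and so for
$P_z$. Thus $dP_z(w)$ is continuous on $\ol\HH$. It is holomorphic in $\HH$,
being a locally uniform limit of holomorphic difference quotients. This applies
in particular to $I_z$.

By (a) and (b), there are $u,v$ for which the formula holds for all $z=is$ with
$s>0$. It extends to all $z$ by analytic continuation. Finally, $dP_i=dGr$ is
injective, so $(u,v)\neq(0,0)$.
\end{proof}

\begin{lemma}\label{lm:siegel}
Let $V_z=\ker(d\pi\circ I_z)$. There are linear coordinates
$W=\R^n\oplus\R^n$ in which $V_z=\{(\tau(z)\xi,\xi)~|~\xi\in\C^n\}$, where
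$\tau(z)$ is a symmetric matrix, holomorphic in $\HH$ and continuous on
$\ol\HH$, and $\im\tau(z)>0$ for all $z\in\ol\HH$.
\end{lemma}

\begin{proof}
By (d), $I_z^*\Omega$ is the complexification of $\omega_{WP}$ for real $z$. By
holomorphy this holds for all $z$. Hence $I_z$ is an isomorphism, and the $V_z$
form a holomorphic family of Lagrangian subspaces, continuous on $\ol\HH$.

By (c), $Eq_z(\bullet,\lambda)$ is a diffeomorphism, so $V_z\cap W=0$. The
Hermitian form $i\omega_{WP}(\xi,\bar\xi)$ on $V_z$ has kernel
$V_z\cap\bar V_z=0$. It is definite on $V_0=T^{0,1}_h\cT$, since $\omega_{WP}$
is K\"ahler, so it is definite on every $V_z$. In symplectic coordinates, $V_z$
is therefore the graph of a symmetric matrix with definite imaginary part.
Changing the sign of the first $n$ coordinates if necessary makes it positive.
\end{proof}

\begin{prop}\label{pr:pick}
If $z_1\neq z_2$, then $(Eq_{z_1},Eq_{z_2})$ is a local $C^1$ diffeomorphism.
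\end{prop}

\begin{proof}
By Lemma \ref{lm:jacobi}, it is enough to show that $u=v=0$ whenever $u,v\in W$
and $u+z_jv\in V_{z_j}$ for $j=1,2$. If one parameter, say $z_1$, is real, then
$u+z_1v\in V_{z_1}\cap W=0$. Then $(z_2-z_1)v\in V_{z_2}$, so $v=0$ and $u=0$.

Now let $z_1,z_2\in\HH$. Write $u=(u',u'')$, $v=(v',v'')$ and
$\xi_j=u''+z_jv''$, so that $\tau(z_j)\xi_j=u'+z_jv'$. Then
\begin{equation}\label{eq:pick}
\xi_k^*\,\frac{\tau(z_j)-\tau(z_k)^*}{z_j-\bar z_k}\,\xi_j
=u''\cdot v'-u'\cdot v''\qquad(j,k=1,2)~.
\end{equation}
As $\tau$ is continuous on $\ol\HH$, its Herglotz representation gives a matrix
$B\geq0$ such that
$$ \frac{\tau(z_j)-\tau(z_k)^*}{z_j-\bar z_k}
=B+\frac1\pi\int_\R\frac{\im\tau(t)\,dt}{(t-z_j)(t-\bar z_k)}~. $$
The right-hand side of (\ref{eq:pick}) does not depend on $j,k$. Summing with
signs $(-1)^{j+k}$, we obtain
$$ (\xi_1-\xi_2)^*B(\xi_1-\xi_2)+\frac1\pi\int_\R f(t)^*\im\tau(t)f(t)\,dt=0~,
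\qquad f(t)=\frac{\xi_1}{t-z_1}-\frac{\xi_2}{t-z_2}~. $$
So $f=0$, whence $\xi_1=\xi_2=0$. Thus $u+z_1v=u+z_2v=0$, and $u=v=0$.
\end{proof}

\subsection{Proof of Theorem \ref{tm:earthquake}}

If $z_1$ and $z_2$ are real, the theorem follows from Thurston's theorem and
Proposition \ref{pr:pick}. So assume that $s_2=\im z_2>0$, and let
$\rho=d(z_1,z_2)$. The map $z\mapsto Eq_z(h,\lambda)$ extends continuously to
$\R$, so it is not an isometric embedding. By (e), $(Eq_{z_1},Eq_{z_2})$ takes
values in $\cU_\rho$. As in Section 3, it remains to show that it is proper as a
map to $\cU_\rho$.

Let $\ell=\ell_\lambda(h)$, which is invariant under earthquakes along
$\lambda$. For $z=t+is\in\HH$ and $\gamma\in\cML$ we have
\begin{equation}\label{eq:ext}
\Ext_\lambda(Eq_z)\leq\frac\ell s~,\qquad
\ell_\gamma(Eq_t)^2\leq(A_S+s\ell)\Ext_\gamma(Eq_z)~.
\end{equation}
These estimates are standard, see \cite{tanigawa,DW}. When $\lambda$ is a
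weighted curve, the first comes from the modulus of the grafted cylinder. The
second comes from the grafted metric, which has area $A_S+s\ell$ and collapses
onto $Eq_t$ by a $1$-Lipschitz map. The general case follows by continuity.

Let $(h_n,\lambda_n)$ be a sequence whose images converge to
$(X_1,X_2)\in\cU_\rho$. Put $\ell_n=\ell_{\lambda_n}(h_n)$ and
$f_n(z)=Eq_z(h_n,\lambda_n)$. If $\ell_n$ is bounded, then (\ref{eq:ext}) at
$z_2$ bounds both $\lambda_n$ and $f_n(\re z_2)$, so $(h_n,\lambda_n)$ is
bounded. Suppose instead that $\ell_n\to\infty$ along a subsequence.

If $z_1$ is real, then $\lambda_n/\ell_n$ has length $1$ on the convergent
sequence $f_n(z_1)$, so it subconverges to a non-zero lamination. By
(\ref{eq:ext}), this lamination has zero extremal length on $X_2$, which is
absurd.

If $z_1\in\HH$, then by (e) a subsequence of $f_n$ converges on $\HH$ to a
holomorphic map $f$. Extremal lengths change at most by the factor
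$e^{2d_\cT}$, so (\ref{eq:ext}) with $\gamma=\lambda_n$ gives
$$ d_\cT(f_n(i),f_n(2i))\geq\frac12\log\frac{2\ell_n}{A_S+\ell_n}
\longrightarrow d(i,2i)~. $$
By (e), $f$ is an isometric embedding. So $d_\cT(X_1,X_2)=\rho$, again a
contradiction. \qed

\section{Complex landslides in the universal Teichm\"uller space}

From now on $h$ is the metric of $\HH^2$, $b\in\cB$ and $\zeta\in\Delta$. A
constant is called {\it uniform} if it depends only on an upper bound for
$\sup\tr b$ and on a positive lower bound for $\delta=1-|\zeta|^2$. In Sections
\ref{ssc:B} to \ref{ssc:bounded}, $C$ denotes uniform constants.

\subsection{The space of bounded Labourie operators}\label{ssc:B}

Let $\hat g_\zeta$ be the complete hyperbolic metric conformal to $g_\zeta$. The
metric $g_\zeta$ is uniformly bi-Lipschitz to $h$ and has curvature $-1/D$. The
Ahlfors--Yau Schwarz lemma therefore gives
\begin{equation}\label{eq:schwarz}
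\hat g_\zeta\leq g_\zeta\leq(\sup D)\,\hat g_\zeta~.
\end{equation}
The identity from $\hat g_0$ to $h$ is thus harmonic and uniformly bi-Lipschitz,
so its derivatives of each order are uniformly bounded. The same follows for
$b$, because $h(b\bullet,\bullet)$ is the multiple of $\hat g_0$ with area form
$dA$. It then follows for $\hat g_\zeta$, by the curvature equation.

So $\cB$ is a closed subset of the Banach space of self-adjoint Codazzi tensors
with finite uniform $C^{1,1/2}$ norm. (Labourie operators of this class are
smooth, by regularity of harmonic maps.) On this space, the differential of
$\det$ at $b$ is $\nu\mapsto\tr(b^{-1}\nu)$, and it has a bounded right inverse.
Indeed, $\phi E-\Hess\phi$ is a Codazzi tensor for every function $\phi$, and
$\phi\mapsto\phi\tr b-\tr(b^{-1}\Hess\phi)$ is an isomorphism from $C^{3,1/2}$
to $C^{1,1/2}$, by the maximum principle and Schauder estimates. Hence $\cB$ is
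a real-analytic submanifold. The tangent space $T_b\cB$ is defined by
$\tr(b^{-1}\nu)=0$.

The Beltrami coefficient of $g_\zeta$ with respect to $h$ is a real-analytic
function of $(b,\zeta)$ with values in $L^\infty$. So $C_\zeta(b)$ is
real-analytic on $\cB\times\Delta$. In the notation of Section
\ref{ssc:variations},
$$ dC_\zeta(\nu)=\frac{1-\zeta}2\,[\nu]_\zeta~,\qquad
\frac{\partial C_\zeta}{\partial\zeta}=[\beta]_\zeta~. $$

We need two standard facts on tangent vectors to $\cT_U$, see \cite{GL}. Each is
represented by a harmonic Beltrami differential of comparable norm. And a
bounded Beltrami differential represents zero exactly when it is $\bar\partial$
of a continuous vector field vanishing on the circle. Such a field is bounded
for the hyperbolic metric, by the Cauchy formula at the origin and M\"obius
invariance. So (\ref{eq:trivial}) holds on $\HH^2$ for bounded $\nu$, with the
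added condition that $s$ be bounded.

\subsection{The linearized operator}

Write $\omega=\omega_\zeta$ and $\omega'=\bar\zeta\alpha+\beta$, so that
$\omega'\wedge\bar\omega=\bar\zeta\vol$. Given a complex function $u$, define
sections $a,a',\sigma$ of $\Lambda$ by
$$ Fa=du\wedge\omega~,\qquad Fa'=d\bar u\wedge\omega'~,\qquad\sigma=a-a'~. $$
If $du=y\theta+x\bar\theta$, then (\ref{eq:frame}) gives
\begin{equation}\label{eq:a}
\begin{gathered}
a=2(px-\zeta qy)~,\qquad a'=2(\bar\zeta p\bar y-q\bar x)~,\\
|a|^2-|a'|^2=4(|x|^2-|\zeta|^2|y|^2)~,\qquad
\bar a\omega'+a'\bar\omega=2\bar\zeta\,d\bar u~.
\end{gathered}
\end{equation}
The form $\nu_u=\nabla a-u\omega$ is closed. We define a real-linear operator
$\cA$ of order two by
$$ (\cA u)\vol=d(\sigma\bar\omega)-(Du-\bar\zeta\bar u)\vol~. $$

\begin{lemma}\label{lm:A}
For a $\Lambda$-valued $1$-form $\nu$, let
$N(\nu)=\nu\wedge\bar\omega+\bar\nu\wedge\omega'$.
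\begin{enumerate}
\item $N(\nu)=0$ if and only if $\nu$ is self-adjoint and $\tr(b^{-1}\nu)=0$.
\item $N(\nu_u)=(\cA u)\vol$.
\item $\cA$ is uniformly strongly elliptic, and is an isomorphism from the
Sobolev space $W^{2,2}$ to $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $N(\nu)=N_0+\bar\zeta\bar N_0$, where
$$ N_0=\nu\wedge\bar\alpha+\bar\nu\wedge\beta
=\re(\nu\wedge\bar E)+i\im(\nu\wedge\bar b)~. $$
Since $|\zeta|<1$, $N(\nu)$ vanishes if and only if $N_0$ does. The real and
imaginary parts of $N_0$ give the two conditions in (1). For (2), note that
$$ N(\nu_u)=d(a\bar\omega+\bar a\omega')-(Du-\bar\zeta\bar u)\vol~, $$
and use the last identity in (\ref{eq:a}).

Let $u$ have compact support. Integrating by parts, and using
$2\re(\sigma\bar a)=|\sigma|^2+|a|^2-|a'|^2$, we get
$$ -\re\int\bar u\,\cA u\,dA=\int\Big(\tfrac14|\sigma|^2+|x|^2-|\zeta|^2|y|^2
+D|u|^2-\re(\zeta u^2)\Big)dA~. $$
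The form $du\wedge d\bar u=2i(|x|^2-|y|^2)dA$ is exact. So we may replace
$|x|^2-|\zeta|^2|y|^2$ by $\frac\delta2(|x|^2+|y|^2)$, after which the integrand
is uniformly positive definite in $(u,du)$. Point (3) follows from the
Lax--Milgram theorem and interior regularity.
\end{proof}

\subsection{A weighted estimate}

Balls in $\HH^2$ grow exponentially, so invertibility on $L^2$ does not by
itself give invertibility on bounded functions. For that we need the next
estimate, and it is essential that the exponent is larger than $1$.

\begin{lemma}\label{lm:weight}
There is a uniform $\epsilon>0$ with the following property. If $H$ is a bounded
positive harmonic function on $(\HH^2,g_\zeta)$ and $u\in W^{2,2}$, then
$$ \int H^{1+\epsilon}|u|^2dA\leq C\int H^{1+\epsilon}|\cA u|^2dA~. $$
\end{lemma}

\begin{proof}
By density, we may take $u$ smooth with compact support. Let $f=\cA u$,
$k=1+|\zeta|^2$ and $e=p^2|u|^2+|x|^2+|y|^2$. Write
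$$ \Theta=\nabla\sigma-u\omega=m\omega+n\bar\omega~. $$
The definition of $\cA$ gives $Dm=f-\bar\zeta\bar u$. We will apply Stokes'
formula to a multiple of the real $1$-form
$$ \Xi=\im\big(\bar\sigma\nabla\sigma-2u\bar\sigma\omega+ku\,d\bar u\big)~. $$

From $d\nabla\sigma=F\sigma$ and $du\wedge\omega=Fa$ we obtain
$$ d\Xi=\im\big(\bar\Theta\wedge\Theta-|u|^2\bar\omega\wedge\omega
+k\,du\wedge d\bar u\big)+\big(|\sigma|^2-2\re(\bar\sigma a)\big)dA~. $$
The last bracket equals $|a'|^2-|a|^2$, and $\bar\omega\wedge\omega=2iD\,dA$. So
by (\ref{eq:a}),
$$ -d\Xi=\Big(2D(|u|^2-|m|^2+|n|^2)+2\delta(|x|^2+|y|^2)\Big)dA~. $$
As $D-|\zeta|^2/D\geq D-|\zeta|^2=\delta p^2$, it follows that
\begin{equation}\label{eq:dXi}
-d\Xi\geq\big(2\delta e-4|u||f|-2|f|^2\big)dA~.
\end{equation}

Next, expanding the imaginary part gives
$$ i\Xi=\tfrac12\,d(|\sigma|^2-k|u|^2)-\sigma\bar\Theta-u\bar\sigma\omega
+ku\,d\bar u~. $$
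We also have
\begin{gather*}
\omega\wedge\bar\Theta=(\bar f-\zeta u)\vol~,\qquad
\omega\wedge d(\zeta u^2)=\zeta ua\vol~,\\
\omega\wedge d\bar u=(p\bar y-\zeta q\bar x)\vol~,\qquad
k(p\bar y-\zeta q\bar x)-\zeta a'=\delta(p\bar y+\zeta q\bar x)~.
\end{gather*}
So, with $Q=\frac12(|\sigma|^2-k|u|^2)+\zeta u^2$,
\begin{equation}\label{eq:cross}
\omega\wedge(i\Xi-dQ)=\Gamma\vol~,\qquad
\Gamma=\delta u(p\bar y+\zeta q\bar x)-\sigma\bar f~.
\end{equation}
Here $|\sigma|^2+|Q|\leq Ce$. Since $q\leq p$, we also have
$|\Gamma|\leq\delta e/\sqrt2+|\sigma||f|$.

Let $\chi=H^{1+\epsilon}$ with $0<\epsilon\leq1$, and write
$\partial\chi=\chi\gamma\,\omega$, with types taken for $g_\zeta$. By Harnack's
inequality, $d\log H$ has norm at most $1$ for $\hat g_\zeta$. By
(\ref{eq:schwarz}) the same holds for $g_\zeta$. Hence
$2|\gamma|\leq1+\epsilon$. As $H$ is harmonic, we also get
$|\bar\partial\partial\chi|\leq C\epsilon\chi\,dA$. Using (\ref{eq:cross}) and
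Stokes' formula twice, we find
$$ -\int\chi\,d\Xi=2\re\int\partial\chi\wedge\Xi
\leq2\int|Q|\,|\bar\partial\partial\chi|+4\int\chi|\gamma||\Gamma|\,dA~. $$
Together with (\ref{eq:dXi}), this gives
$$ \Big(\big(2-\sqrt2(1+\epsilon)\big)\delta-C\epsilon\Big)\int\chi e\,dA
\leq C\int\chi\big(\sqrt e\,|f|+|f|^2\big)dA~. $$
The coefficient on the left is positive for a small uniform $\epsilon$. The
lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Invertibility of the differential}\label{ssc:bounded}

\begin{lemma}\label{lm:bounded}
If $f$ is bounded, together with each of its derivatives, then $\cA u=f$ has a
unique bounded solution, and $\sup|u|\leq C\sup|f|$.
\end{lemma}

\begin{proof}
Fix a point $o$, and let $z:(\HH^2,g_\zeta)\to\Delta$ be a uniformization with
$z(o)=0$. We claim that every $u\in W^{2,2}$ satisfies
\begin{equation}\label{eq:point}
|u(o)|^2\leq C\int(1-|z|)^{1+\epsilon}|\cA u|^2dA~.
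\end{equation}
Split $\cA u=f_++f_-$, where $f_\pm$ is the restriction of $\cA u$ to
$\{\pm\re z>0\}$. By Lemma \ref{lm:A}, $u=u_++u_-$ with $u_\pm\in W^{2,2}$ and
$\cA u_\pm=f_\pm$. Let $H_\pm$ be the harmonic measure of the arc of length
$\pi/2$ centered at $\mp1$. It is bounded below on $\{|z|\leq1/2\}$, and
$H_\pm\leq C(1-|z|)$ on the support of $f_\pm$. Interior estimates and Lemma
\ref{lm:weight} give
$$ |u_\pm(o)|^2\leq C\int_{|z|\leq1/2}(|u_\pm|^2+|f_\pm|^2)dA
\leq C\int H_\pm^{1+\epsilon}|f_\pm|^2dA~, $$
which proves (\ref{eq:point}).

By (\ref{eq:schwarz}), $dA$ is comparable to $(1-|z|)^{-2}$ times Lebesgue
measure. So the weight in (\ref{eq:point}) has uniformly bounded integral. Let
$0\leq\chi_j\leq1$ be compactly supported cutoff functions, equal to $1$ on
balls that exhaust $\HH^2$, with derivatives bounded independently of $j$. By
(\ref{eq:point}), the functions $\cA^{-1}(\chi_jf)$ are bounded by $C\sup|f|$. A
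subsequence converges to the required solution.

If $u$ is bounded and $\cA u=0$, then $du$ is bounded by interior estimates. So
$\cA(\chi_ju)$ is bounded independently of $j$ and tends to $0$ pointwise.
Applying (\ref{eq:point}) to $\chi_ju$ gives $u(o)=0$, by dominated convergence.
\end{proof}

\begin{prop}\label{pr:iso}
The differential $dC_\zeta:T_b\cB\to T_{C_\zeta(b)}\cT_U$ is an isomorphism, and
its inverse has uniformly bounded norm.
\end{prop}

\begin{proof}
Let $\nu$ be in the kernel. Then $\nu=\nabla s-u\omega$ with $s$ bounded.
Schauder estimates for the equation $\nabla^{0,1}s=\nu^{0,1}$ show that
$\nabla s$, and hence $u$, is bounded in $C^{1,1/2}$. The equation $d\nu=0$ says
that $s=a$, so $\nu=\nu_u$. By Lemma \ref{lm:A}, $\cA u=0$. So $u=0$ by Lemma
\ref{lm:bounded}, and $\nu=0$.

Now take a unit tangent vector to $\cT_U$. Using its harmonic representative,
write it as $[\nu_1]_\zeta$, where $\nu_1$ and each of its derivatives are
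uniformly bounded. The form $\nu_0=\nu_1-\nabla(d\nu_1/F)$ is closed, has the
same class, and satisfies the same kind of bounds. Let $u$ be the bounded
solution of $(\cA u)\vol=-N(\nu_0)$. Its derivatives of each order are uniformly
bounded. By Lemma \ref{lm:A}, $\nu=\nu_0+\nu_u$ belongs to $T_b\cB$. Its norm is
uniformly bounded, and $[\nu]_\zeta=[\nu_1]_\zeta$.
\end{proof}

\subsection{An a priori bound}

We use the main estimate of Markovic \cite{markovic}, for which see also
\cite[Section 4]{MY}: if a harmonic quasiconformal diffeomorphism of $\HH^2$ and
a $K$-quasiconformal map have the same boundary values, then the distance
between them is bounded in terms of $K$ alone.

\begin{lemma}\label{lm:apriori}
If $\zeta$ stays in a compact subset of $\Delta$ and $C_\zeta(b)$ in a bounded
subset of $\cT_U$, then $\sup\tr b$ stays bounded.
\end{lemma}

\begin{proof}
The distance from $C_0(b)$ to $C_\zeta(b)$ is at most $d(0,\zeta)$, so $C_0(b)$
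stays bounded. Apply Markovic's estimate to the identity from $\hat g_0$ to $h$.
It shows that this harmonic map sends unit balls to sets of bounded diameter. By
Cheng's gradient estimate \cite{cheng}, its differential is bounded. The largest
eigenvalue of $h$ with respect to $g_0=p^2|\theta|^2$ is $(p+q)^2/p^2\geq1$.
With (\ref{eq:schwarz}), this gives $g_0=e^{2\phi}\hat g_0$, where
$0\leq\phi\leq C'$ and $C'$ is independent of $b$.

What remains is a uniform version of Wan's theorem \cite{wan}. The function
$|\mu|=|\Phi|/g_0$ is less than $1$. Since $g_0$ has curvature $|\mu|^2-1$ and
$\Phi$ is holomorphic,
$$ \Delta_{\hat g_0}\phi=e^{2\phi}(1-|\mu|^2)-1~,\qquad
\Delta_{\hat g_0}\log|\mu|=-2e^{2\phi}(1-|\mu|^2)\quad\text{where }\mu\neq0~. $$
Suppose that $\sup\tr b$ is unbounded, so that $\sup|\mu|\to1$ along a sequence.
Normalizing by isometries of $\hat g_0$ and passing to a limit, we obtain a
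solution $(\phi,\Phi)$ on the hyperbolic plane with $\phi$ bounded, $|\mu|\leq1$,
and $|\mu|=1$ at some point. The strong maximum principle, applied to the second
equation, gives $|\mu|\equiv1$. Then $\phi$ has Laplacian $-1$, so its means over
large circles tend to $-\infty$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{tm:universal}}

By Proposition \ref{pr:iso}, the map $(b,\zeta)\mapsto(C_\zeta(b),\zeta)$ is a
local real-analytic diffeomorphism from $\cB\times\Delta$ to
$\cT_U\times\Delta$. Consider a $C^1$ path $[0,1]\to\cT_U\times\Delta$, and a
lift defined on $[0,t_0)$. By Lemma \ref{lm:apriori}, $\sup\tr b$ is bounded
along the lift. So $[\beta]_\zeta$ is bounded, and by Proposition \ref{pr:iso}
the lift has bounded speed. Since $\cB$ is closed in a Banach space, the lift
extends to $t_0$. Hence all $C^1$ paths lift from any initial point, and the map
is a covering of the connected manifold $\cT_U\times\Delta$.

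Suppose that $C_0(b)=[\mathrm{id}]$. Then the identity from $\hat g_0$ to $h$ is
a harmonic quasiconformal diffeomorphism with the boundary values of an
isometry. By \cite{LT} it is that isometry, so $b=E$. The covering therefore has
one sheet, which proves point (1).

For point (2), suppose first that $|\zeta_1|=1$. By (\ref{eq:rotation}) we may
take $\zeta_1=1$. The statement is then the bijectivity of
$C_{\zeta_2}:\cB\to\cT_U$. If $|\zeta_2|<1$, this is point (1). If
$|\zeta_2|=1$, it is the theorem of \cite{BSe} that a quasi-symmetric
homeomorphism has a unique quasiconformal landslide extension of each angle.

Suppose now that $\zeta_1,\zeta_2\in\Delta$, and let $\rho=d(\zeta_1,\zeta_2)$.
A Fuchsian group uniformizing $S$ acts on $\cT_U$ by pre-composition, with fixed
set $\cT$, and the maps $C_\zeta$ are equivariant. Choose $X_1,X_2\in\cT$ with
$d_\cT(X_1,X_2)=\rho$. The inclusion of $\cT$ in $\cT_U$ strictly decreases
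distances \cite{amenability}, so their distance in $\cT_U$ is less than $\rho$.
If $(X_1,X_2)$ had exactly one preimage in $\cT_U\times\cT_U$, that preimage
would be fixed by the group, and so would lie in $\cT\times\cT$. This
contradicts Lemma \ref{lm:proper}. \qed

\section{Applications and questions}

\subsection{Holomorphic disks}

By Theorem \ref{tm:landslide}, two distinct complex landslides take the same
value at no more than one parameter $\zeta\in\ol\Delta$. Comparing with the
constant landslides, we see that $\zeta\mapsto C_\zeta(h,h^\star)$ is injective
on $\ol\Delta$ whenever $h\neq h^\star$. In the same way,
$z\mapsto Eq_z(h,\lambda)$ is injective on $\ol\HH$ whenever $\lambda\neq0$.

\subsection{Non-compact surfaces}

The bijection $C_\zeta:\cB\to\cT_U$ commutes with the orientation-preserving
isometries of $\HH^2$, so it restricts to the fixed sets of any Fuchsian group.
For every complete oriented hyperbolic surface, of finite or infinite type, and
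every $\zeta\in\Delta$, the map $C_\zeta$ is thus a bijection from the bounded
Labourie operators to the quasiconformal Teichm\"uller space.

\subsection{Constant curvature surfaces in $\HH^3$}

Let $s>0$. Up to isometries of $\HH^3$, the isometric immersions of
$(\HH^2,\cosh^2(s/2)h)$ with bounded principal curvatures correspond to the
shape operators $\tanh(s/2)b$, with $b\in\cB$. The hyperbolic Gauss map on the
concave side pulls back the conformal structure at infinity to the class of
$g_{e^{-s}}$ \cite[Section 5.5]{BMS1}. By Theorem \ref{tm:universal}, each point
of $\cT_U$ arises in this way from exactly one such immersion. For constant
curvature in $(-1,0)$, this is a universal counterpart of
\cite[Corollary 1.7]{schlenker}.

\subsection{Other questions}

The estimates of Section 5 degenerate as $\zeta\to1$, and we have not proved a
universal form of Theorem \ref{tm:earthquake}.

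\begin{question}
For $z\in\HH$, does the complex earthquake give a bijection from the bounded
measured laminations of $\HH^2$ to $\cT_U$?
\end{question}

For two interior parameters, our proof of Theorem \ref{tm:universal} does not
say whether it is existence or uniqueness that fails.

\begin{question}
For distinct $\zeta_1,\zeta_2\in\Delta$, what is the image of
$(C_{\zeta_1},C_{\zeta_2})$ on $\cT_U\times\cT_U$? Is this map injective?
\end{question}

\begin{thebibliography}{99}

\bibitem{bonahon} F. Bonahon, \emph{Variations of the boundary geometry of
3-dimensional hyperbolic convex cores}, J. Differential Geom. \textbf{50}
(1998), 1--24.

\bibitem{BMS1} F. Bonsante, G. Mondello, and J.-M. Schlenker, \emph{A cyclic
extension of the earthquake flow}, arXiv:1106.0525; Geom. Topol. \textbf{17}
(2013), 157--234.

\bibitem{BMS2} F. Bonsante, G. Mondello, and J.-M. Schlenker, \emph{A cyclic
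extension of the earthquake flow II}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{48} (2015), 811--859.

\bibitem{maximal} F. Bonsante and J.-M. Schlenker, \emph{Maximal surfaces and
the universal Teichm\"uller space}, Invent. Math. \textbf{182} (2010), 279--333.

\bibitem{BSe} F. Bonsante and A. Seppi, \emph{Area-preserving diffeomorphisms of
the hyperbolic plane and $K$-surfaces in anti-de Sitter space}, J. Topol.
\textbf{11} (2018), 420--468.

\bibitem{cheng} S.-Y. Cheng, \emph{Liouville theorem for harmonic maps}, Proc.
Sympos. Pure Math. \textbf{36} (1980), 147--151.

\bibitem{DW} D. Dumas and M. Wolf, \emph{Projective structures, grafting and
measured laminations}, Geom. Topol. \textbf{12} (2008), 351--386.

\bibitem{EKK} C. J. Earle, I. Kra, and S. L. Krushkal', \emph{Holomorphic
motions and Teichm\"uller spaces}, Trans. Amer. Math. Soc. \textbf{343} (1994),
927--948.

\bibitem{GL} F. P. Gardiner and N. Lakic, \emph{Quasiconformal Teichm\"uller
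theory}, Amer. Math. Soc., 2000.

\bibitem{goldman} W. M. Goldman, \emph{The symplectic nature of fundamental
groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem{kawai} S. Kawai, \emph{The symplectic nature of the space of projective
connections on Riemann surfaces}, Math. Ann. \textbf{305} (1996), 161--182.

\bibitem{kerckhoff} S. P. Kerckhoff, \emph{The Nielsen realization problem},
Ann. of Math. \textbf{117} (1983), 235--265.

\bibitem{kobayashi} S. Kobayashi, \emph{The complex landslide flow and the
method of integrable systems}, arXiv:2404.13966.

\bibitem{KS} K. Krasnov and J.-M. Schlenker, \emph{A symplectic map between
hyperbolic and complex Teichm\"uller theory}, Duke Math. J. \textbf{150} (2009),
331--356.

\bibitem{labourie} F. Labourie, \emph{Surfaces convexes dans l'espace
hyperbolique et $\C P^1$-structures}, J. London Math. Soc. \textbf{45} (1992),
549--565.

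\bibitem{lempert} L. Lempert, \emph{La m\'etrique de Kobayashi et la
repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France
\textbf{109} (1981), 427--474.

\bibitem{LT} P. Li and L.-F. Tam, \emph{Uniqueness and regularity of proper
harmonic maps II}, Indiana Univ. Math. J. \textbf{42} (1993), 591--635.

\bibitem{loustau} B. Loustau, \emph{The complex symplectic geometry of the
deformation space of complex projective structures}, Geom. Topol. \textbf{19}
(2015); arXiv:1406.1821.

\bibitem{markovic} V. Markovic, \emph{Harmonic maps and the Schoen conjecture},
J. Amer. Math. Soc. \textbf{30} (2017), 799--817.

\bibitem{MY} G. Martin and C. Yao, \emph{Integrable distortion I:
Weil--Petersson circle homeomorphisms and the Schoen conjecture},
arXiv:2610.25580.

\bibitem{amenability} C. T. McMullen, \emph{Amenability, Poincar\'e series and
quasiconformal maps}, Invent. Math. \textbf{97} (1989), 95--127.

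\bibitem{mcmullen} C. T. McMullen, \emph{Complex earthquakes and Teichm\"uller
theory}, J. Amer. Math. Soc. \textbf{11} (1998), 283--320.

\bibitem{SW} K. P. Scannell and M. Wolf, \emph{The grafting map of Teichm\"uller
space}, J. Amer. Math. Soc. \textbf{15} (2002), 893--927.

\bibitem{SS} C. Scarinci and J.-M. Schlenker, \emph{Symplectic Wick rotations
between moduli spaces of 3-manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci.
\textbf{18} (2018); arXiv:1411.4772.

\bibitem{schlenker} J.-M. Schlenker, \emph{Equivariant isometric immersions of
surfaces in hyperbolic space}, arXiv:2609.32300.

\bibitem{schoen} R. M. Schoen, \emph{The role of harmonic mappings in rigidity
and deformation problems}, Complex geometry (Osaka, 1990), Dekker, 1993,
179--200.

\bibitem{TW} L.-F. Tam and T. Y.-H. Wan, \emph{Quasi-conformal harmonic
diffeomorphism and the universal Teichm\"uller space}, J. Differential Geom.
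\textbf{42} (1995), 368--410.

\bibitem{tanigawa} H. Tanigawa, \emph{Grafting, harmonic maps and projective
structures on surfaces}, J. Differential Geom. \textbf{47} (1997), 399--419.

\bibitem{wan} T. Y.-H. Wan, \emph{Constant mean curvature surface, harmonic
maps, and universal Teichm\"uller space}, J. Differential Geom. \textbf{35}
(1992), 643--657.

\bibitem{wolf} M. Wolf, \emph{The Teichm\"uller theory of harmonic maps},
J. Differential Geom. \textbf{29} (1989), 449--479.

\end{thebibliography}

\end{document}
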